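\documentclass[a4paper,fleqn,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate,1]{label={(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Hom}{Hom}

\title{Asymptotic completions of preordered semirings\\ via roots and limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The asymptotic preorder of a preordered semiring compares geometric sequences up to subexponential factors. Vrana recently proved that the larger class of approximately geometric sequences gives rise to a universal asymptotically complete semiring, and that dual descriptions of the asymptotic preorder carry over to it. We give a short, self-contained proof of both statements in full generality.

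The proof is built on one inequality, which exchanges an index with an exponent. Applied in the completion, it says that the $m$th roots of the terms of an approximately geometric sequence form a Cauchy sequence, and this gives completeness. Applied in the original semiring, it gives the universal property and duality.
\end{abstract}

\section{Introduction}

Strassen's duality theorem \cite{strassen} decides inequalities between large powers in a preordered semiring by means of monotone homomorphisms into the nonnegative reals. It originated in the study of tensors, has since been applied to graphs \cite{zuiddam} and to hypothesis testing \cite{pvw}, and was extended by Fritz to wider classes of semirings \cite{fritz1,fritz2}. Many sequences that arise in these subjects, such as rectangular matrix multiplication tensors or the distributions of a Markov chain, are multiplicative only up to a small error. Vrana \cite{vrana} calls them \emph{approximately geometric}. He proves that their equivalence classes form a semiring $\ol S$ in which every approximately geometric sequence is equivalent to a geometric one, that $\ol S$ is universal with this property \cite[Theorem 3.5]{vrana}, and that duality extends from $S$ to $\ol S$ \cite[Theorem 4.1]{vrana}.

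The hard part is the completeness of $\ol S$. The proof in \cite{vrana}, the only one we know of, uses two diagonal constructions with growing block lengths. The first moves a sequence from $\ol S$ to $S$, but the result is approximately geometric only for the asymptotic preorder \cite[Lemma 3.4]{vrana}. The second corrects it to one that is approximately geometric for the original preorder \cite[Proposition 2.9]{vrana}. The argument also switches between several definitions, whose equivalence takes a further multiscale estimate \cite[Proposition 2.5]{vrana}.

Here we argue as one would for positive real numbers: the generator of the geometric sequence equivalent to $(\beta_m)$ is $\lim_m\beta_m^{1/m}$. In additive notation this is the method of P\'olya and Szeg\H{o} \cite[Part I, Problem 99]{polyaszego} and of Hyers \cite{hyers}; Cuneo \cite{cuneo} uses a similar Cauchy sequence argument for asymptotically additive potentials. Our distance is an asymptotic form of Thompson's metric \cite{thompson}, and it is complete by the concatenation argument that Marcinkiewicz used for Besicovitch spaces \cite{marcinkiewicz}.

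The definitions, the construction of $\ol S$ and the two theorems are Vrana's. The exchange inequality also occurs as a step in his proof of \cite[Theorem 3.5]{vrana}, and roots of elements at finite distance from $1$ appear among his applications \cite[Section 5.1]{vrana}. Our contribution is to show that, with more general roots and a homogeneous distance, this inequality does nearly all the work.

\subsection{Results}

We work with arbitrary preordered semirings of polynomial growth, without assuming $0\le1$. The proof uses one definition of approximately geometric sequences, never changes the preorder of $S$, and relies on no result from \cite{vrana} or elsewhere.
\begin{itemize}
\item We prove the exchange inequality, and obtain the algebraic properties of approximately geometric sequences from three rules for a distance on $S$. (Section~\ref{sec:sequences})

\item We show that $\ol S$ has enough roots and carries a complete metric, in which taking $m$th powers multiplies finite distances by $m$. The completion theorem follows. (Section~\ref{sec:completeness})

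\item We deduce the duality theorem with no further estimate. The assumption in \cite{vrana} that the two elements are joined by a chain of comparable elements is not needed. (Section~\ref{sec:spectrum})

\item We match our conventions with those of \cite{vrana}, and give a short proof that the four definitions offered there are equivalent. The earlier sections do not depend on this. (Section~\ref{sec:definitions})
\end{itemize}

\subsection{Preliminaries}

\paragraph{Preordered semirings.}
Semirings are commutative, have $0$ and $1$, and satisfy $0x=0$. A \emph{preordered semiring} has a preorder for which $x\le y$ implies $x+z\le y+z$ and $xz\le yz$. An element $u\neq0$ is \emph{power universal} if $1\le u$ and any nonzero $x\le y$ satisfy $y\le u^kx$ for some $k\in\N=\{0,1,\dots\}$. All preordered semirings given below are of \emph{polynomial growth}, that is, they have such an element. We fix one in each and always call it $u$. The one-element semiring is also admitted, with $u=1$.

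By a \emph{homomorphism} $\phi\in\Hom(S,T)$ we mean a monotone semiring homomorphism with $\phi(u)\le u^p$ for some $p\ge1$. Since $1\le\phi(u)$, this bound is automatic unless $\phi(u)=0$. It is used throughout \cite{vrana} as well, and cannot be omitted (Remark~\ref{rem:homomorphisms}).

\paragraph{Distances.}
For $x,y\in S$ put
\[
\delta(x,y)=\min\{k\in\N : x\le u^ky\},\qquad d(x,y)=\max\{\delta(x,y),\delta(y,x)\},
\]
where $\min\emptyset=\infty$. As $1\le u$, the inequality $x\le u^ky$ holds exactly when $k\ge\delta(x,y)$. Composing, multiplying and adding inequalities gives
\begin{equation}\label{eq:rules}
\begin{aligned}
\delta(x,z)&\le\delta(x,y)+\delta(y,z),\\
\delta(xx',yy')&\le\delta(x,y)+\delta(x',y'),\\
\delta(x+x',y+y')&\le\max\{\delta(x,y),\delta(x',y')\}.
\end{aligned}
\end{equation}
The same rules hold for $d$, and we use them without comment. A homomorphism satisfies $\delta(\phi(x),\phi(y))\le p\,\delta(x,y)$.

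For sequences $a,b\in S^\N$ put
\[
\Delta(a,b)=\inf\{\lambda\ge0 : \text{there is $c$ with }\delta(a_n,b_n)\le\lambda n+c\text{ for all }n\}
\]
and $D(a,b)=\max\{\Delta(a,b),\Delta(b,a)\}$. Thus $\Delta(a,b)=\limsup_n\delta(a_n,b_n)/n$ if every $\delta(a_n,b_n)$ is finite, and $\Delta(a,b)=\infty$ otherwise. Both $\Delta$ and $D$ inherit the first two rules in \eqref{eq:rules}, with termwise products.

We write $a\lesssim b$ if $\Delta(a,b)=0$. Equivalently, $a_n\le u^{k_n}b_n$ for a \emph{sublinear} sequence $k\in\N^\N$, meaning one with $k_n/n\to0$. We write $a\approx b$ if $D(a,b)=0$. The geometric sequence of $x\in S$ is $G(x)=(x^n)_{n\in\N}$, and the \emph{asymptotic preorder} $x\lesssim y$ on $S$ is defined by $G(x)\lesssim G(y)$. The semiring is \emph{closed} if $x\lesssim y$ implies $x\le y$.

\section{Approximately geometric sequences}\label{sec:sequences}

Of the equivalent conditions in \cite[Proposition 2.5]{vrana}, we take the fourth as the definition.

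\begin{definition}\label{def:ag}
A sequence $a\in S^\N$ is \emph{approximately geometric} if for each $\epsilon>0$ there is a constant $c$ such that
\begin{equation}\label{eq:ag}
d(a_{n_1}\cdots a_{n_t},a_n)\le\epsilon n+c(t+1)
\end{equation}
whenever $t,n_1,\dots,n_t\in\N$ and $n=n_1+\dots+n_t$.
\end{definition}

Geometric sequences satisfy this with $c=0$. The case $t=0$ says that $d(1,a_0)<\infty$. If the number of factors is bounded, the left side of \eqref{eq:ag} is finite and uniformly $o(n)$. Taking every $n_j=1$ gives
\begin{equation}\label{eq:first}
D(a,G(a_1))<\infty.
\end{equation}

\begin{lemma}[Exchange inequality]\label{lem:exchange}
For every approximately geometric sequence $a$ there is a sublinear sequence $k$ such that
\[
d(a_m^n,a_n^m)\le nk_m+mk_n\qquad\text{for all }m,n\in\N.
\]
\end{lemma}
\begin{proof}
Let $k_0=d(a_0,1)$, which settles the case $mn=0$. For $m\ge1$ let
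\[
k_m=\Bigl\lceil\sup_{t\ge1}\tfrac1t\,d(a_m^t,a_{mt})\Bigr\rceil.
\]
By \eqref{eq:ag} the supremum is at most $\epsilon m+2c$, so $k$ is sublinear. For $m,n\ge1$, compare both $a_m^n$ and $a_n^m$ with $a_{mn}$.
\end{proof}

Sequences are multiplied termwise and added by binomial convolution, which we write as a sum over subsets:
\[
(ab)_n=a_nb_n,\qquad (a\oplus b)_n=\sum_{I\subseteq\{1,\dots,n\}}a_{|I|}\,b_{n-|I|}.
\]
Both operations are commutative and associative; for $\oplus$, either bracketing of three terms is a sum over the ways to split $\{1,\dots,n\}$ into three labelled sets. The neutral elements are $G(1)$ and $G(0)$. Moreover $G(x)G(y)=G(xy)$ and $G(x)\oplus G(y)=G(x+y)$.

\begin{proposition}\label{prop:operations}
Let $a,a',b,e\in S^\N$.
\begin{enumerate}
\item\label{it:monotone} If $a\lesssim a'$, then $ab\lesssim a'b$ and $a\oplus b\lesssim a'\oplus b$.
\item\label{it:distributive} If $e$ is approximately geometric, then $(a\oplus b)e\approx ae\oplus be$ and $G(0)e\approx G(0)$.
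\item\label{it:stable} If $a$ and $b$ are approximately geometric, so are $ab$ and $a\oplus b$.
\item\label{it:limit} A $D$-limit of approximately geometric sequences is approximately geometric.
\item\label{it:hom} A homomorphism, applied termwise, commutes with both operations and with $G$. It preserves $\lesssim$ and the property of being approximately geometric.
\end{enumerate}
\end{proposition}
\begin{proof}
\ref{it:monotone}: If $\delta(a_n,a'_n)\le\epsilon n+c$ for all $n$, the same bound holds for the products, and for the sums because it holds for each summand.

\ref{it:distributive}: The summands indexed by $I$ on the two sides differ only in the factors $e_n$ and $e_{|I|}e_{n-|I|}$, whose distance is at most $\epsilon n+3c$. The second claim amounts to $d(e_0,1)<\infty$.

\ref{it:stable}: Let $a$ and $b$ satisfy \eqref{eq:ag} with $(\epsilon,c)$. Then $ab$ does so with $(2\epsilon,2c)$. For the sum, cut $\{1,\dots,n\}$ into blocks $B_1,\dots,B_t$ of sizes $n_1,\dots,n_t$ and expand:
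\[
\prod_{j=1}^t(a\oplus b)_{n_j}=\sum_{I\subseteq\{1,\dots,n\}}\ \prod_{j=1}^ta_{|B_j\cap I|}\prod_{j=1}^tb_{|B_j\setminus I|}.
\]
The summand indexed by $I$ is within $\epsilon n+2c(t+1)$ of $a_{|I|}b_{n-|I|}$. The sum is therefore within the same distance of $(a\oplus b)_n$.

\ref{it:limit}: If $a$ satisfies \eqref{eq:ag} with $(\epsilon,c)$ and $d(a_n,b_n)\le\epsilon n+c$ for all $n$, then $b$ satisfies it with $(3\epsilon,2c)$.

\ref{it:hom}: This is immediate from $\delta(\phi(x),\phi(y))\le p\,\delta(x,y)$.
\end{proof}

\section{Asymptotic completeness}\label{sec:completeness}

\begin{definition}
Let $\ol S$ be the set of $\approx$-classes $[a]$ of approximately geometric sequences in $S$, and let $i=i_S:S\to\ol S$ send $x$ to $[G(x)]$. We call $S$ \emph{asymptotically complete} if $i$ is surjective, that is, if every approximately geometric sequence is equivalent to a geometric one.
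\end{definition}

By Proposition~\ref{prop:operations}, the two operations and $\lesssim$ make $\ol S$ a partially ordered semiring. The map $i$ is a semiring homomorphism, and $i(x)\le i(y)$ if and only if $x\lesssim y$. We write $u$ for $i(u)$ too.

The functions $\Delta$ and $D$ descend to $\ol S$, where $D$ is a metric that may take the value $\infty$. From $\delta(x,u^ly)=\max\{\delta(x,y)-l,0\}$ we get
\begin{equation}\label{eq:order}
\alpha\le u^k\beta\iff\Delta(\alpha,\beta)\le k\qquad(\alpha,\beta\in\ol S,\ k\in\N).
\end{equation}
Hence the distance $d$ of the semiring $\ol S$ equals $\lceil D\rceil$.

We need three facts about this metric. The first two express that the $m$th power of $[a]$ is represented by the subsequence $(a_{mn})_{n\in\N}$, so that a root is obtained by filling in missing terms.

\begin{lemma}\label{lem:metric}
Let $\alpha,\beta\in\ol S$, $z\in S$ and $m\ge1$.
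\begin{enumerate}
\item\label{it:homogeneous} If $\Delta(\alpha,\beta)<\infty$, then $\Delta(\alpha^m,\beta^m)=m\Delta(\alpha,\beta)$. The same holds for $D$.
\item\label{it:root} If $D(\alpha,i(z)^m)<\infty$, then $\alpha=\rho^m$ for some $\rho\in\ol S$ with $D(\rho,i(z))<\infty$.
\item\label{it:cauchy} Every $D$-Cauchy sequence in $\ol S$ converges.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\alpha=[a]$ and $\beta=[b]$, and write $n=qm+r$ with $0\le r<m$.

\ref{it:homogeneous}: The product rule gives ``$\le$''. Conversely, $a_q^ma_1^r$ has fewer than $2m$ factors, so it is within $o(n)$ of $a_n$, and likewise for $b$. Thus
\[
\delta(a_n,b_n)\le\delta(a_q^m,b_q^m)+m\,\delta(a_1,b_1)+o(n).
\]
All these distances are finite by assumption. Divide by $q$ and let $n\to\infty$.

\ref{it:root}: Put $e_n=a_qz^r$ and $p=d(a_1,z^m)<\infty$. To check \eqref{eq:ag} for $e$, let $n=n_1+\dots+n_t$ and $n_j=q_jm+r_j$ with $0\le r_j<m$. Then $\sum_jr_j=hm+r$ and $\sum_jq_j+h=q$ for some $0\le h\le t$, and
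\[
e_{n_1}\cdots e_{n_t}=a_{q_1}\cdots a_{q_t}(z^m)^hz^r.
\]
Replace $(z^m)^h$ by $a_1^h$ and apply \eqref{eq:ag} to the resulting $t+h$ terms of $a$. This gives
\[
d(e_{n_1}\cdots e_{n_t},e_n)\le hp+\epsilon q+c(t+h+1)\le\epsilon n+(p+2c)(t+1).
\]
So $\rho=[e]$ belongs to $\ol S$. We have $\rho^m=\alpha$ because $d(e_n^m,a_n)=d(e_n^m,e_{mn})=o(n)$. Finally, $D(\rho,i(z))<\infty$ because $d(e_n,z^n)\le d(a_q,z^{mq})$.

\ref{it:cauchy}: After passing to a subsequence, we have representatives $a^{(1)},a^{(2)},\dots$ with $D(a^{(j)},a^{(j+1)})<2^{-j}$. Choose $0=N_0<N_1<\cdots$ such that $d(a^{(j)}_n,a^{(j+1)}_n)\le2^{-j}n$ for $j\ge1$ and $n\ge N_j$. Set $e_n=a^{(l)}_n$ for $N_{l-1}\le n<N_l$. Then $d(a^{(j)}_n,e_n)$ is finite for every $n$, and for $n\ge N_j$ it is at most $(2^{-j}+\dots+2^{-(l-1)})n$. Therefore $D(a^{(j)},e)\le2^{1-j}$, and $e$ is approximately geometric by Proposition~\ref{prop:operations}\ref{it:limit}.
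\end{proof}

\begin{theorem}[{Vrana, \cite[Theorem 3.5]{vrana}}]\label{thm:completion}
For every preordered semiring $S$ of polynomial growth, the partially ordered semiring $\ol S$ has the following properties.
\begin{enumerate}
\item\label{it:universalelement} The element $i(u)$ is power universal.
\item\label{it:closed} $\ol S$ is closed.
\item\label{it:complete} $\ol S$ is asymptotically complete.
\item\label{it:functor} Each $\phi\in\Hom(S,T)$ induces $\ol\phi\in\Hom(\ol S,\ol T)$ by $\ol\phi([a])=[\phi(a)]$, and $\ol\phi\circ i_S=i_T\circ\phi$.
\item\label{it:universal} If $T$ is closed, partially ordered and asymptotically complete, then each $\phi\in\Hom(S,T)$ equals $\psi\circ i_S$ for exactly one $\psi\in\Hom(\ol S,T)$.
\end{enumerate}
\end{theorem}
\begin{proof}
\ref{it:universalelement}: Clearly $1\le i(u)$. If $i(u)=0$, then $d(1,0)\le d(1,u)+d(u,0)<\infty$, so $i(1)=0$ and $\ol S$ is the one-element semiring. Now let $[a]\le[b]$ be nonzero. Multiplying the single term $b_1$ by a power of $u$ does not change $[b]$, so we may assume $a_1\le b_1$. If $a_1$ were $0$, then $d(a_n,0)=d(a_n,a_1a_{n-1})=o(n)$ for $n\ge1$ would give $[a]=0$. Hence $a_1\ne0$, and likewise $b_1\ne0$. Power universality in $S$ gives $d(a_1,b_1)<\infty$. Then $D(a,b)<\infty$ by \eqref{eq:first}, and $[b]\le u^k[a]$ for some $k$ by \eqref{eq:order}.

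\ref{it:closed}: By \eqref{eq:order}, $\alpha\lesssim\beta$ means that $\Delta(\alpha^m,\beta^m)\le k_m$ for a sublinear $k$. In particular $\Delta(\alpha,\beta)$ is finite, so Lemma~\ref{lem:metric}\ref{it:homogeneous} gives $\Delta(\alpha,\beta)\le k_m/m\to0$. Thus $\alpha\le\beta$.

\ref{it:complete}: Let $(\beta_m)_{m\in\N}$ be approximately geometric in $\ol S$. By \eqref{eq:first} there is $z\in S$ with $D(\beta_1,i(z))<\infty$. Each $\beta_m$ is at finite distance from $\beta_1^m$, and hence from $i(z)^m$. Lemma~\ref{lem:metric}\ref{it:root} provides, for $m\ge1$, elements $\rho_m$ with $\rho_m^m=\beta_m$. They are at finite distance from $i(z)$, and so from each other. By Lemma~\ref{lem:metric}\ref{it:homogeneous} and the exchange inequality in $\ol S$,
\[
D(\rho_m,\rho_n)=\frac{D(\beta_m^n,\beta_n^m)}{mn}\le\frac{k_m}{m}+\frac{k_n}{n}
\]
with $k$ sublinear. So $(\rho_n)$ is Cauchy, and it has a limit $\rho$ by Lemma~\ref{lem:metric}\ref{it:cauchy}. Letting $n\to\infty$ gives $D(\rho_m,\rho)\le k_m/m$, whence $d(\beta_m,\rho^m)\le k_m$ for $m\ge1$. Since also $d(\beta_0,1)<\infty$, we conclude that $(\beta_m)_{m\in\N}\approx G(\rho)$.

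\ref{it:functor}: This is Proposition~\ref{prop:operations}\ref{it:hom}.

\ref{it:universal}: The three assumptions on $T$ make $i_T$ an isomorphism of ordered semirings, so $\psi=i_T^{-1}\circ\ol\phi$ satisfies $\psi\circ i_S=\phi$. For uniqueness, let $[a]\in\ol S$. The exchange inequality in $S$, read with $m$ fixed and $n$ varying, says that
\begin{equation}\label{eq:represent}
D\bigl(i(a_m),[a]^m\bigr)\le k_m\quad\text{for all }m,\qquad\text{and so}\qquad i(a)\approx G([a]).
\end{equation}
Applying any homomorphism $\psi$ with $\psi\circ i_S=\phi$ yields $\phi(a)\approx G(\psi([a]))$. This means $\ol\phi([a])=i_T(\psi([a]))$, which determines $\psi$.
\end{proof}

\section{Spectrum}\label{sec:spectrum}

The bound in \eqref{eq:represent} holds in $\ol S$ itself, before any homomorphism is applied. One error sequence therefore serves for all homomorphisms, and this is all that is needed to extend duality.

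\begin{theorem}[{cf.\ \cite[Theorem 4.1]{vrana}}]\label{thm:duality}
Let $\mathcal K$ be a set of closed partially ordered semirings, and let $\Phi=\bigcup_{\K\in\mathcal K}\Hom(S,\K)$. Assume that, for $x,y\in S$, we have $x\lesssim y$ whenever $\phi(x)\le\phi(y)$ for all $\phi\in\Phi$. Then for all $\alpha,\beta\in\ol S$,
\[
\alpha\le\beta\iff\ol\phi(\alpha)\le\ol\phi(\beta)\text{ for all }\phi\in\Phi.
\]
If the members of $\mathcal K$ are asymptotically complete, this is also equivalent to $\psi(\alpha)\le\psi(\beta)$ for all $\K\in\mathcal K$ and $\psi\in\Hom(\ol S,\K)$.
\end{theorem}
\begin{proof}
The forward implication is monotonicity. Conversely, let $\alpha=[a]$ and $\beta=[b]$, and let $k$ be a sublinear sequence for which \eqref{eq:represent} holds for both $a$ and $b$. For every $m$ and every $\phi\in\Phi$,
\[
\ol\phi(i(a_m))\le\ol\phi(u^{k_m}\alpha^m)\le\ol\phi(u^{k_m}\beta^m)\le\ol\phi(i(u^{2k_m}b_m)).
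\]
Since $\ol\phi\circ i_S=i_\K\circ\phi$ and $\K$ is closed, this says that $\phi(a_m)\le\phi(u^{2k_m}b_m)$. The assumption now gives $i(a_m)\le u^{2k_m}i(b_m)$ for all $m$. Hence
\[
G(\alpha)\approx i(a)\lesssim i(b)\approx G(\beta),
\]
and $\alpha\le\beta$ because $\ol S$ is closed. For the last claim, the proof of Theorem~\ref{thm:completion}\ref{it:universal} shows that $\Hom(\ol S,\K)$ consists of the maps $i_\K^{-1}\circ\ol\phi$.
\end{proof}

\section{Comparison of definitions}\label{sec:definitions}

The proofs are now complete. This section confirms that Definition~\ref{def:ag} agrees with each of the conditions in \cite[Proposition 2.5]{vrana}, and explains our treatment of two degenerate cases.

Two of those conditions require $a_n\sim a_1^n$ for all $n\in\N$, where $\sim$ is the equivalence relation generated by $\le$. We state this in the form in which it is used there, $d(a_n,a_1^n)<\infty$. For nonzero elements the two relations coincide.\footnote{Finite distance clearly implies $\sim$. Conversely, power universality applies along any chain of comparable nonzero elements. A zero between nonzero neighbours $x,y$ in a chain can be replaced by $x+y$, which is comparable to both. If $x+y=0$, then $x$ and $y$ are comparable and the zero can be deleted.} The instance $n=0$ is left implicit in the other two conditions, and corresponds to $t=0$ in \eqref{eq:ag}.

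\begin{proposition}
For $a\in S^\N$ with $d(a_0,1)<\infty$, the following are equivalent.
\begin{enumerate}
\item\label{it:A} For some sublinear $k$, all $t\ge1$ and all $n_1,\dots,n_t\in\N$, we have
\[
d(a_{n_1}\cdots a_{n_t},a_{n_1+\dots+n_t})\le k_{n_1}+\dots+k_{n_t}.
\]
\item\label{it:B} Every $d(a_n,a_1^n)$ is finite, and for each $\epsilon>0$ there are $m\ge1$ and $c$ such that $d(a_n,a_m^qa_r)\le\epsilon n+c$ whenever $n=qm+r$ with $0\le r<m$.
\item\label{it:C} Condition \ref{it:B} holds with $a_1^r$ in place of $a_r$.
\item\label{it:D} The sequence $a$ is approximately geometric.
\end{enumerate}
\end{proposition}
\begin{proof}
\ref{it:D}$\Rightarrow$\ref{it:B}: By \eqref{eq:ag}, $d(a_n,a_1^n)$ is finite and $d(a_n,a_m^qa_r)\le(\epsilon+c/m)n+2c$. Take $m$ large.

\ref{it:B}$\Rightarrow$\ref{it:C}: Increase $c$ by $\max_{r<m}d(a_r,a_1^r)$.

\ref{it:C}$\Rightarrow$\ref{it:D}: The sequence $e_{qm+r}=a_m^qa_1^r$ is the one built in Lemma~\ref{lem:metric}\ref{it:root} from $G(a_m)$ and $z=a_1$, so it is approximately geometric. As $D(a,e)\le\epsilon$, Proposition~\ref{prop:operations}\ref{it:limit} applies.

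\ref{it:A}$\Rightarrow$\ref{it:D}: For each $\epsilon$ there is $c$ with $k_n\le\epsilon n+c$ for all $n$.

\ref{it:D}$\Rightarrow$\ref{it:A}: Let $c_\epsilon$ be the constant in \eqref{eq:ag}, and put
\[
\lambda(n)=\inf_{\epsilon>0}\bigl(\epsilon n+c_\epsilon(2+\sqrt{2n})\bigr).
\]
This function is $o(n)$. It is also nonnegative and concave on $[0,\infty)$, hence subadditive. Let $n=n_1+\dots+n_t$. We first merge equal indices: if $m$ occurs $l\ge1$ times, replacing $a_m^l$ by $a_{ml}$ costs at most $\inf_\epsilon l(\epsilon m+2c_\epsilon)\le l\lambda(m)$. The number $s$ of remaining factors is the number of distinct indices, so $n\ge s(s-1)/2$ and $s\le1+\sqrt{2n}$. Merging these factors into $a_n$ therefore costs at most $\lambda(n)\le\sum_j\lambda(n_j)$. Thus $k_n=\lceil2\lambda(n)\rceil$ works.
\end{proof}

\begin{remark}\label{rem:zeros}
In \cite{vrana} a sequence with a zero term is admitted only if it is equivalent to $G(0)$. That excludes $G(2)$ in $\mathbb Z/4\mathbb Z$ preordered by equality, leaving $i(2)$ undefined, so we have dropped the restriction. The extra sequences are all equivalent to geometric ones. Indeed, if $a$ satisfies Definition~\ref{def:ag} and $a_m=0$, then for $n\ge m$
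\[
d(a_n,a_1^n)\le d(a_n,a_ma_{n-m})+d(a_ma_1^{n-m},a_1^n)\le o(n)+d(a_m,a_1^m),
\]
so $a\approx G(a_1)$. Consequently asymptotic completeness has the same meaning under both conventions, and our $\ol S$ is that of \cite{vrana} whenever the map $i$ is defined there.
\end{remark}

\begin{remark}\label{rem:homomorphisms}
The universal property needs the bound $\phi(u)\le u^p$. Let $S=(\R_{\ge0}\times\R_{>0})\cup\{(0,0)\}$, with componentwise operations and the reverse of the componentwise order. Then $u=(0,\frac12)$ is power universal and $d((1,1),(0,1))=1$. As both elements are idempotent, $i$ identifies them. The first projection, a monotone semiring homomorphism onto $\R_{\ge0}$ with the reversed order, separates them and so does not factor through $\ol S$.

For Theorem~\ref{thm:duality} the convention makes no difference. We may take every $k_m\ge1$ in its proof, and then a monotone semiring homomorphism with $\phi(u)=0$ automatically satisfies $\phi(a_m)\le\phi(ua_m)=0=\phi(u^{2k_m}b_m)$. Such maps can therefore be allowed in the hypothesis.
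\end{remark}

\end{document}
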